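\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title{Sums of squares of integral linear forms in seven variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g(n)$ be the least integer such that every sum of squares of integral linear forms in $n$ variables is a sum of $g(n)$ such squares. The value of $g(n)$ is known for $n\le 6$. In the first open case, Kim and Oh obtained $11\le g(7)\le 24$. We prove that $g(7)\le 16$. The exact value of $g(7)$ is not determined here.
\end{abstract}

\maketitle

\section{Introduction}

Let $n$ be a positive integer. A quadratic form $q$ in $n$ variables is called {\it a sum of $N$ squares} if
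$$
q=\lambda_1^2+\lambda_2^2+\cdots+\lambda_N^2
$$
for some linear forms $\lambda_i$ with integer coefficients, where the zero form is allowed. We write $g(n)$ for the least integer such that every form in $n$ variables which is a sum of some number of squares is a sum of $g(n)$ squares. The determination of $g(n)$ is known as {\it the quadratic Waring problem}.

The four square theorem amounts to $g(1)=4$. In 1930, Mordell \cite{M1} posed the problem in several variables and proved that $g(2)=5$. In 1937, Ko \cite{Ko} showed that for $n\le5$ every positive definite integral form in $n$ variables is a sum of $n+3$ squares, and $g(n)=n+3$ in this range. In the same year, Mordell \cite{M2} found that the form attached to the root lattice $E_6$ is not a sum of squares at all. Thus, from six variables on, local conditions no longer decide the question.

In 1997, Kim and Oh \cite{KO1} proved that $g(6)=10$, and this is the last value that is known. An explicit bound for every $n$ was given by Icaza \cite{Ic}, and Beli, Chan, Icaza and Liu \cite{BCIL} showed that $g(n)$ is at most exponential in $\sqrt n$. Much better estimates for small $n$ are due to Kim and Oh \cite{KO2}, who obtained in particular
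\begin{equation}\label{old}
11\le g(7)\le 24.
\end{equation}
We know of no later improvement of \eqref{old}.

In this paper, we show that a sum of $17$ squares in seven variables is always a sum of $16$ squares. Consequently,
$$
11\le g(7)\le 16.
$$
This rules out eight of the fourteen values allowed by \eqref{old}. It falls short of determining $g(7)$, and the lower bound is unchanged.

The proof sets aside a few squares so that the sum of the others has small rank modulo $2$. Such a form is a sum of ten squares (Proposition \ref{ten}). This criterion rests on Kneser's neighbor relation \cite{Kn} between $E_8$ and $\Z^8$. Arguments of this kind are familiar from the work of Conway and Sloane \cite{CS} and of Kim and Oh \cite{KO1,KO2}, and we claim no novelty for it. Our contribution is to show that only six squares have to be set aside, provided that the given representation is first modified by suitable rational isometries.

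A quadratic form $q=\sum_{i,j}a_{ij}x_ix_j$ with $a_{ij}=a_{ji}$ is {\it integral} if all $a_{ij}$ are integers. Reducing $(a_{ij})$ modulo $2$ gives a symmetric bilinear form on $\F_2^n$, which we call the {\it reduction} of $q$. For a linear form $f$ on a vector space over $\F_2$, we put $(f\otimes f)(x,y)=f(x)f(y)$. If $f$ is the reduction of an integral linear form $\lambda$, then $f\otimes f$ is the reduction of $\lambda^2$. A bilinear form $b$ is {\it alternating} if $b(y,y)=0$ for all $y$; in that case its rank is even. The number of non-zero coordinates of $v\in\F_2^n$ is denoted by $\wt(v)$, and $I_n$ is the lattice $\Z^n$ with the standard inner product. For general facts on lattices we refer to \cite{SPLAG} and \cite{OM}.

\section{General tools}

We use the following published facts.
\begin{enumerate}
\item[(F1)] Every positive definite integral lattice of rank $n$ embeds isometrically in a positive definite unimodular lattice of rank $n+3$ (see \cite{CS}).
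\item[(F2)] A positive definite unimodular lattice of rank $10$ is isometric to $I_{10}$ or to $E_8\perp I_2$ (see \cite{Kn}).
\item[(F3)] Let $Q$ be the quadratic form on $E_8$. Every non-zero class of $E_8/2E_8$ on which $Q\equiv0\pmod 4$ contains a vector $v$ with $Q(v)=4$, and the isometry group of $E_8$ is transitive on such vectors (see \cite[Chapter 4]{SPLAG}).
\end{enumerate}

\begin{prop}\label{ten}
Let $q$ be a positive semidefinite integral form in seven variables whose reduction has rank at most $4$. Then $q$ is a sum of $10$ squares.
\end{prop}

\begin{proof}
After a unimodular change of variables, $q$ is a positive definite form in $x_1,\dots,x_m$ for some $m\le7$. Adding $2x_{m+1}^2+\cdots+2x_7^2$ does not change the reduction, and we recover $q$ by setting these variables equal to zero. So we may assume that $q$ is positive definite. By (F1) and (F2), either $q$ is a sum of $10$ squares or
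$$
q(x)=Q(\varphi(x))+\alpha(x)^2+\beta(x)^2
$$
for a homomorphism $\varphi:\Z^7\to E_8$ and integral linear forms $\alpha,\beta$. Assume the latter.

The radical of the reduction of $q$ has dimension at least $3$. On this radical $q$ takes even values, so $\alpha\equiv\beta\pmod 2$ there. Hence the radical has a subspace of dimension at least $2$ on which both $\alpha$ and $\beta$ vanish modulo $2$. This subspace lies in the radical of the reduction of $Q\circ\varphi$. The latter reduction is alternating and has rank at most $5$, so its rank is at most $4$.

Let $P$ be the image of $\varphi$ in the non-degenerate quadratic space $E_8/2E_8$, whose quadratic form is $\theta=\frac12Q \bmod 2$. We have just seen that the bilinear form has rank at most $4$ on $P$. We claim that $\theta$ has a non-trivial zero in $P^\perp$. If $\dim P^\perp\ge3$, this follows from the Chevalley--Warning theorem. Otherwise $\dim P\ge6$, and so $\dim(P\cap P^\perp)\ge2$. Since $\theta$ is additive on $P\cap P^\perp$, the claim holds in this case too.

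By (F3), there is a vector $v\in E_8$ with $Q(v)=4$ which has even inner product with every vector of $\varphi(\Z^7)$. Again by (F3), we may choose coordinates in which
$$
E_8=D_8\cup\left(D_8+(\tfrac12,\dots,\tfrac12)\right)\quad\text{and}\quad v=(2,0,\dots,0),
$$
where $D_8$ consists of the vectors of $\Z^8$ with even coordinate sum. The vectors of the second coset have odd inner product with $v$. Hence $\varphi(\Z^7)\subset\Z^8$, and $Q\circ\varphi$ is a sum of $8$ squares.
\end{proof}

The next lemma is an application of Euler's four square identity. It provides the isometry with which we modify a representation.

\begin{lem}\label{euler}
Let $\lambda_1,\dots,\lambda_4$ be integral linear forms whose sum has even coefficients. Let $x$ be an integral vector such that all $\lambda_i(x)$ are odd. Then there are integral linear forms $\mu_1,\dots,\mu_4$ such that all $\mu_i(x)$ are even and
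$$
\lambda_1^2+\lambda_2^2+\lambda_3^2+\lambda_4^2=\mu_1^2+\mu_2^2+\mu_3^2+\mu_4^2 .
$$
\end{lem}

\begin{proof}
Changing the signs of some $\lambda_i$ does not affect the hypotheses, so we may assume that $\lambda_i(x)\equiv1\pmod4$ for all $i$. Put
$$
\begin{pmatrix}\mu_1\\ \mu_2\\ \mu_3\\ \mu_4\end{pmatrix}
=\frac12\begin{pmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&1&-1\\1&-1&-1&1\end{pmatrix}
\begin{pmatrix}\lambda_1\\ \lambda_2\\ \lambda_3\\ \lambda_4\end{pmatrix}.
$$
This transformation is orthogonal. Each $\mu_i$ is integral because $\lambda_1+\cdots+\lambda_4$ has even coefficients. Finally, $2\mu_i(x)\equiv0\pmod4$ for all $i$.
\end{proof}

In dimension six, the rank can be lowered to $4$ at a small cost.

\begin{lem}\label{six}
Let $(f_j)_{j\in J}$ be a finite family of linear forms on a six-dimensional space $W$ over $\F_2$, and let $b=\sum_{j\in J}f_j\otimes f_j$. Then there is a set $S\subset J$ with $|S|\le3$ such that $\sum_{j\in J\setminus S}f_j\otimes f_j$ has rank at most $4$. Unless $b$ is alternating of rank $6$, one can take $|S|\le2$.
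\end{lem}

\begin{proof}
We may assume that $b$ has rank $5$ or $6$. The map $d(y)=b(y,y)$ is linear and vanishes on the radical of $b$. Hence $d=b(c,\cdot)$ for some $c\in W$. We begin with the following observation:
\begin{equation}\label{drop}
\begin{array}{c}
\text{if $f_j$ vanishes on the radical of $b$ and $f_j(c)=1$,}\\
\text{then $b+f_j\otimes f_j$ has smaller rank than $b$.}
\end{array}
\end{equation}
Indeed, $f_j=b(u,\cdot)$ for some $u\in W$, and
$$
f_j(u)=b(u,u)=b(c,u)=f_j(c)=1.
$$
So $u$ is not in the radical of $b$, while the radical of $b+f_j\otimes f_j$ contains both $u$ and the radical of $b$. Note that $b+f_j\otimes f_j$ is the form attached to the family with the index $j$ omitted.

Suppose first that $b$ has rank $5$, and let $\rho$ span its radical. We show that $b(c,c)=1$. The form $b'=b+d\otimes d$ is alternating and has $\rho$ in its radical. Its rank is even, so its radical contains a vector $u\notin\{0,\rho\}$. Then $b(u,\cdot)=d(u)d$ is non-zero, so $d(u)=1$ and $b(u,\cdot)=d$. Evaluating at $c$ gives
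$$
b(c,c)=d(c)=b(u,c)=d(u)=1.
$$
It follows that
$$
\sum_{j\in J}f_j(c)\bigl(1+f_j(\rho)\bigr)=b(c,c)+b(c,\rho)=1.
$$
Hence $f_j(c)=1$ and $f_j(\rho)=0$ for some $j$. By \eqref{drop}, one omission suffices.

Suppose next that $b$ has rank $6$ and is not alternating. Then $b(c,\cdot)\ne0$, so $f_j(c)=1$ for some $j$. By \eqref{drop}, omitting $j$ lowers the rank to $5$. Thus two omissions suffice.

Finally, suppose that $b$ is alternating of rank $6$. Omitting any index $j$ with $f_j\ne0$ leaves a form that is not alternating. By the previous cases, three omissions suffice.
\end{proof}

We also need some standard facts on short binary codes (see \cite{MS} for background). We include their proofs.

\begin{lem}\label{code}
Let $U$ be a vector space over $\F_2$ and let $\psi:U\to\F_2^n$ be linear.
\begin{enumerate}
\item[(i)] If $(\dim U,n)=(5,12)$ or $(3,9)$, then $\wt(\psi(x))\le4$ for some non-zero $x\in U$.
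\item[(ii)] Let $(\dim U,n)=(4,8)$ or $(2,5)$, and suppose that $\wt(\psi(x))$ is even and at least $4$ for every non-zero $x\in U$. Then $\dim U=4$, and the standard inner product vanishes identically on $\psi(U)$.
\end{enumerate}
\end{lem}

\begin{proof}
Each coordinate of $\psi$ is non-zero on at most half of $U$. Hence
\begin{equation}\label{avg}
\sum_{x\in U}\wt(\psi(x))\le \tfrac12\,n\,|U|.
\end{equation}

(i) Suppose that $\wt(\psi(x))\ge5$ for all non-zero $x$. In the case $(3,9)$, at least three of these seven weights are even. Their total is then at least $3\cdot6+4\cdot5=38$, which contradicts \eqref{avg}.

In the case $(5,12)$, append a parity check coordinate. This gives a five-dimensional subspace $C\subset\F_2^{13}$ whose non-zero weights lie in $\{6,8,10,12\}$. If $v\in C$ had weight $10$, then the vectors of $C$ vanishing at the three zero coordinates of $v$ would form a space of dimension at least $2$. So $v$ would be the sum of two non-zero vectors of $C$ with disjoint supports, which is impossible. Moreover, at most one vector of $C$ has weight $12$, since the sum of two such vectors has weight $2$.

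Put $t(v)=\sum_{i=1}^{13}(-1)^{v_i}=13-2\wt(v)$. The sum of a character over $C$ is $0$ or $32$, so $\sum_{v\in C}t(v)\ge0$ and $\sum_{v\in C}t(v)^2\ge32\cdot13$. Hence
$$
\sum_{v\in C}(t(v)-1)(t(v)+3)\ge 32\cdot 13-32\cdot 3=320.
$$
On the other hand, the summand equals $192,\,0,\,0,\,96$ for $\wt(v)=0,\,6,\,8,\,12$, respectively. So the sum is at most $288$, a contradiction.

(ii) The case $(2,5)$ is excluded by \eqref{avg}, as $3\cdot4>10$. In the case $(4,8)$, a vector of weight $6$ in $\psi(U)$ would, as above, be the sum of two non-zero vectors of $\psi(U)$ with disjoint supports. This is impossible, so all weights are divisible by $4$. Since $\wt(v)+\wt(v')-\wt(v+v')$ is twice the number of common non-zero coordinates of $v$ and $v'$, that number is even for all $v,v'\in\psi(U)$.
\end{proof}

\begin{lem}\label{four}
Among any $13$ distinct vectors in a seven-dimensional space over $\F_2$, there are four whose sum is zero.
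\end{lem}

\begin{proof}
The linear relations of even weight among these vectors form a subspace of $\F_2^{13}$ of dimension at least $13-7-1=5$. Delete one coordinate and apply Lemma \ref{code}(i). We obtain a non-zero relation of even weight at most $5$. Its weight is not $2$, because the vectors are distinct. So its weight is $4$.
\end{proof}

\section{Sums of squares in seven variables}

In this section, we prove that $g(7)\le16$. Put $V=\F_2^7$. We consider expressions
\begin{equation}\label{rep}
q=q_0+\sum_{i\in I}\lambda_i^2,
\end{equation}
where $I$ is finite, the $\lambda_i$ are integral linear forms in seven variables, and $q_0$ is a positive semidefinite integral form whose reduction is zero. Let $f_i$ be the reduction of $\lambda_i$. The reduction of $q$ is then
$$
b=\sum_{i\in I}f_i\otimes f_i.
$$
A subset $D\subset I$ is called a {\it block} if $|D|=4$ and $\sum_{i\in D}f_i=0$.

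\begin{lem}\label{key}
Let $q$ be as in \eqref{rep} and let $x\in V$ be non-zero. Suppose that $\{i\in I: f_i(x)=1\}$ is the disjoint union of a set $F$ and some blocks. Then $q$ is a sum of $|F|+13$ squares. It is a sum of $|F|+12$ squares unless
$$
b+\sum_{i\in F}f_i\otimes f_i
$$
is alternating of rank $6$.
\end{lem}

\begin{proof}
Lift $x$ to $\Z^7$ and apply Lemma \ref{euler} to each of the blocks. This gives
$$
q=\sum_{i\in F}\lambda_i^2+q_0+\sum_{j\in J}\mu_j^2,
$$
where the reduction $h_j$ of every $\mu_j$ vanishes at $x$. So the $h_j$ are linear forms on the six-dimensional space $V/\langle x\rangle$. Comparing reductions, we get
$$
\sum_{j\in J}h_j\otimes h_j=b+\sum_{i\in F}f_i\otimes f_i.
$$
Choose $S\subset J$ as in Lemma \ref{six}. The form $q_0+\sum_{j\in J\setminus S}\mu_j^2$ is positive semidefinite and integral, and its reduction has rank at most $4$. By Proposition \ref{ten}, it is a sum of $10$ squares. Hence $q$ is a sum of $|F|+|S|+10$ squares, and both assertions follow from the bounds on $|S|$.
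\end{proof}

\begin{thm}\label{main}
Every sum of squares of integral linear forms in seven variables is a sum of $16$ squares. That is, $g(7)\le16$.
\end{thm}

\begin{proof}
It suffices to show that a sum $q$ of $17$ squares is a sum of $16$ squares, since a longer sum can then be shortened repeatedly. Suppose, to the contrary, that $q$ is not a sum of $16$ squares.

The square of a linear form that vanishes modulo $2$ has zero reduction. So does $\lambda^2+\mu^2$ when $\lambda\equiv\mu\pmod2$. Collecting such terms in $q_0$, we obtain an expression \eqref{rep} in which $|I|\le17$ and the $f_i$ are distinct.

We first choose a subspace $U\subset V$ and a subset $R\subset I$.

\vskip 0.5pc
\noindent\textbf{Case (1)} $|I|\le14$. Remove two indices from $I$ (all of them, if $|I|<2$) and let $R$ be the remaining set. Let $U$ be a five-dimensional subspace on which the removed forms $f_i$ vanish.

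\vskip 0.5pc
\noindent\textbf{Case (2)} $|I|=15$ or $16$. By Lemma \ref{four}, there is a block $D$. If three of its four forms agree at a vector, then so does the fourth. Hence the four forms agree on a subspace of codimension at most $2$. Let $U$ be a five-dimensional subspace of it, and put $R=I\setminus D$.

\vskip 0.5pc
\noindent\textbf{Case (3)} $|I|=17$. By Lemma \ref{four}, there is a block $D_1$, and the remaining $13$ indices contain a second block $D_2$. Let $U$ be a three-dimensional subspace on which the four forms of $D_1$ agree and the four forms of $D_2$ agree. Put $R=I\setminus(D_1\cup D_2)$.

\vskip 0.5pc
In all three cases,
\begin{equation}\label{size}
\dim U=5\ \text{ and }\ |R|\le12,\qquad\text{or}\qquad \dim U=3\ \text{ and }\ |R|=9.
\end{equation}
Furthermore, the indices outside $R$ either belong to forms that vanish on $U$, or make up disjoint blocks whose forms agree on $U$. In particular,
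\begin{equation}\label{res}
b(x,y)=\sum_{i\in R}f_i(x)f_i(y)\qquad\text{for all $x\in U$ and $y\in V$.}
\end{equation}
For $x\in U$, define
$$
F(x)=\{i\in R: f_i(x)=1\}\quad\text{and}\quad b_x=b+\sum_{i\in F(x)}f_i\otimes f_i.
$$
Lemma \ref{key} applies to every non-zero $x\in U$ with $F=F(x)$. Since $q$ is not a sum of $16$ squares, every non-zero $x\in U$ has the following properties:
\begin{enumerate}
\item[(a)] $|F(x)|\ge4$;
\item[(b)] if $|F(x)|=4$, then $b_x$ is alternating of rank $6$.
\end{enumerate}

Apply Lemma \ref{code}(i) to the map $x\mapsto(f_i(x))_{i\in R}$, adding zero coordinates if necessary. By \eqref{size}, there is a non-zero $c\in U$ with $|F(c)|\le4$. By (a) and (b), $|F(c)|=4$ and $b_c$ is alternating of rank $6$. Put $R'=R\setminus F(c)$. By \eqref{res},
\begin{equation}\label{bc}
b_c(x,y)=\sum_{i\in R'}f_i(x)f_i(y)\qquad\text{for all $x\in U$ and $y\in V$.}
\end{equation}
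Since $f_i(c)=0$ for $i\in R'$, the vector $c$ lies in the radical of $b_c$. So $b_c$ is non-degenerate on the six-dimensional space $V/\langle c\rangle$. In particular, it does not vanish identically on any four-dimensional subspace of $V/\langle c\rangle$.

Now consider the map
$$
\psi:U/\langle c\rangle\to\F_2^{R'},\qquad \psi(x)=(f_i(x))_{i\in R'}.
$$
Either $\dim U/\langle c\rangle=4$ and $|R'|\le8$, or $\dim U/\langle c\rangle=2$ and $|R'|=5$. Since $b_c$ is alternating, \eqref{bc} shows that every vector in the image of $\psi$ has even weight. By \eqref{bc} and the previous paragraph, the conclusion of Lemma \ref{code}(ii) fails for $\psi$. Hence there is an $x\in U\setminus\{0,c\}$ with $\wt(\psi(x))\le2$.

The sets $F(x)$ and $F(x+c)$ have the same intersection with $R'$, and each index of $F(c)$ belongs to exactly one of them. Therefore
$$
|F(x)|+|F(x+c)|=2\wt(\psi(x))+4\le8.
$$
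By (a), both sets have four elements. By (b), both $b_x$ and $b_{x+c}$ are alternating, which means that
$$
\sum_{i\in F(x)}f_i(y)=b(y,y)=\sum_{i\in F(x+c)}f_i(y)\qquad\text{for all $y\in V$.}
$$
The symmetric difference of $F(x)$ and $F(x+c)$ is $F(c)$. It follows that $\sum_{i\in F(c)}f_i=0$, so $F(c)$ is itself a block.

Thus $\{i\in I:f_i(c)=1\}$ is a disjoint union of blocks. Lemma \ref{key}, applied to $c$ with $F=\emptyset$, shows that $q$ is a sum of $13$ squares. This contradicts our assumption.
\end{proof}

Bounds for $g(n)$ give bounds for the Pythagoras numbers of orders of degree $n$, as was observed by Kala and Yatsyna \cite{KY}. We record the consequence for $n=7$.

\begin{cor}
Let $\mathcal O$ be an order in a number field of degree $7$. Then every sum of squares in $\mathcal O$ is a sum of $16$ squares in $\mathcal O$.
\end{cor}

\begin{proof}
Let $\omega=(\omega_1,\dots,\omega_7)$ be a $\Z$-basis of $\mathcal O$. The elements of $\mathcal O$ are the values $\lambda(\omega)$ of integral linear forms $\lambda$. Given an element $\sum_i\lambda_i(\omega)^2$, apply Theorem \ref{main} to the form $\sum_i\lambda_i^2$ and evaluate the resulting identity at $\omega$.
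\end{proof}

\end{document}
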